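\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf Limit cycles of the discontinuous archetypal oscillator with a single equilibrium: a counterexample and short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cen, Chen, Tang and Wang gave a global bifurcation diagram for
$\ddot x+\delta(x^2+b)\dot x+x-\operatorname{sgn}x-a=0$ with $a>1$ and $\delta>0$.
We show that their theorem is false as stated: the value $a_0$ at which the double limit cycle surfaces end cannot be independent of $\delta$. We then give short proofs of corrected statements. For small $\delta$ we obtain the whole diagram, including the bound of three limit cycles, for all $a>1$ and all $b$. For every $\delta$ we obtain the Hopf and grazing surfaces, and at most one limit cycle outside a bounded set of pairs $(a,b)$. For general $\delta$, the bound of three inside that set is not proved here.
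\end{abstract}

\section{Introduction and main results}

Impacts, dry friction and switching lead to differential equations with discontinuous right-hand sides \cite{BBCK}. A single jump in the restoring force can already change the number of periodic motions of an oscillator.

An example is the archetypal oscillator of Cao et al.\ \cite{Cao}, a mass held by two inclined springs. With van der Pol damping and a constant load, its discontinuous limit is
\begin{equation}\label{SD}
\dot x=y-\delta\Big(\frac{x^3}{3}+bx\Big),\qquad \dot y=-x+\operatorname{sgn}x+a .
\end{equation}
The case $a=0$ was studied in \cite{Chen} and the case $0<a\le1$ in \cite{CTW}. Throughout we take $a>1$, $b\in\mathbb R$ and $\delta>0$, so that there is one equilibrium $E_r$. A closed orbit is \emph{small} if it lies in $x>0$, \emph{grazing} if it touches $x=0$ without entering $x<0$, and \emph{crossing} otherwise.

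Cen, Chen, Tang and Wang \cite[Theorems 1.1 and 1.2]{CCTW} state that \eqref{SD} has at most three limit cycles. Their diagram consists of a Hopf surface, a grazing surface $b=\varphi_1(a,\delta)$, and two double limit cycle surfaces $b=\varrho_{1,2}(a,\delta)$. These last two exist for $1<a<a_0$, where $a_0$ is a constant. Their Lemma 3.19 makes this explicit: for every $\delta>0$, three crossing limit cycles occur for some $b$ if $a<a_0$, and at most one occurs if $a>a_0$. No such constant exists.

\begin{thm}\label{T1}
\begin{description}
\item[(a)] If $a$ is close to $4/3$ and $\delta$ is small, then \eqref{SD} has three crossing limit cycles for an open interval of values of $b$.
\item[(b)] There is $\delta_1$ such that, for $\delta\ge\delta_1$, $a\ge4/3$ and every $b$, system \eqref{SD} has at most one closed orbit, and this orbit is hyperbolic and stable.
\end{description}
Thus a constant $a_0$ as above would satisfy both $a_0>4/3$ and $a_0\le4/3$.
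\end{thm}

The next theorem holds for every $\delta>0$.

\begin{thm}\label{T2}
All orbits of \eqref{SD} are positively bounded, and the following hold.
\begin{description}
\item[(a)] If $b\ge-(a+1)^2$, every orbit tends to $E_r$. If $b<-(a+1)^2$, then $E_r$ is a source.
\item[(b)] There is an analytic function $\varphi_1(a,\delta)$, strictly decreasing in $a$, with $-\frac43(a+1)^2<\varphi_1<-(a+1)^2$ and the following properties. The half-plane $x\ge0$ contains exactly one closed orbit if $\varphi_1\le b<-(a+1)^2$, and none if $b<\varphi_1$. This orbit is hyperbolic and stable, shrinks to $E_r$ as $b\uparrow-(a+1)^2$, and is grazing exactly when $b=\varphi_1$.
\item[(c)] There is an absolute constant $a_1$ such that \eqref{SD} has exactly one closed orbit, which is hyperbolic and stable, if $b\le-\frac74(a+1)^2$, or if $a\ge a_1$ and $b<-(a+1)^2$.
\end{description}
\end{thm}

For weak damping the diagram of \cite{CCTW} is correct once $a_0$ may depend on $\delta$.

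\begin{thm}\label{T3}
There are $\delta_0>0$, a continuous function $a_0(\delta)>4/3$ on $[0,\delta_0)$, and continuous functions $\varrho_1,\varrho_2$ defined for $0<\delta<\delta_0$ and $1<a<a_0(\delta)$, such that
\[
-\tfrac74(a+1)^2<\varrho_2<\min\{\varphi_1,\varrho_1\},\qquad \varrho_1<-(a+1)^2 .
\]
Moreover, $\varrho_1>\varphi_1$ when $a-1$ is small, and $\varrho_1-\varrho_2\to0$ as $a\uparrow a_0(\delta)$. For $0<\delta<\delta_0$ and $b<-(a+1)^2$, the closed orbits are as follows, listed from the inside.
\begin{description}
\item[(a)] If $a<a_0(\delta)$ and $\varrho_2<b<\varrho_1$, there are three: stable, unstable and stable.
\item[(b)] If $a<a_0(\delta)$ and $b=\varrho_1$, there are two: a stable cycle, then a double cycle that is internally unstable and externally stable.
\item[(c)] If $a<a_0(\delta)$ and $b=\varrho_2$, there are two: a double cycle that is internally stable and externally unstable, then a stable cycle.
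\item[(d)] In all other cases there is one, and it is stable.
\end{description}
The innermost cycle is small, grazing or crossing according as $b>\varphi_1$, $b=\varphi_1$ or $b<\varphi_1$. All other cycles are crossing.
\end{thm}

\begin{rem}
These results fall short of a full corrected theorem. In the region
\begin{equation}\label{open}
\delta\ge\delta_0,\qquad 1<a<a_1,\qquad -\tfrac74(a+1)^2<b<-(a+1)^2,
\end{equation}
apart from the cases in Theorem \ref{T1}{\rm(b)}, we prove neither the bound of three nor the description of the double limit cycle surfaces. We also work in the finite plane. The parameter-independent local picture at infinity {\rm\cite[Lemma 2.2]{CCTW}} is neither used nor reproved.
\end{rem}

No lemma of \cite{CCTW} is used below, but several tools are borrowed. The comparison in Lemma \ref{none} is Filippov's, and the dependence on $b$ is that of a rotated family; see \cite{ZDHD}. Lemma \ref{small} is a case of \cite[Theorem 1.1]{CCT}, and we adapt its proof, whose half-orbit coordinates come from \cite{OAI}. Uniqueness for the smooth cubic equation goes back to \cite{LMP}. Lemma \ref{dulac} uses a Dulac function of Cherkas type \cite{Che,GG}. Proposition \ref{large} estimates a slow divergence integral \cite{DDR} directly. The Melnikov function is that of \cite{CCTW}, and counting cycles through the divergence integral also appears in \cite{Feng}. The main simplification is that the first-order divergence integral is convex in the speed at the switching line. This lets Lemma \ref{mel} replace Lemmas 3.9--3.18 and the appendix of \cite{CCTW}.

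Section 2 treats the equilibrium and the cycles in $x\ge0$, and Section 3 the crossing cycles. The theorems are proved in Section 4. Section 5 compares them with published simulations, and Section 6 concludes.

\section{The equilibrium and local bifurcations of system \eqref{SD}}

Replace $x$ by $(a+1)x$ and put
\[
\mu=\delta(a+1)^2,\qquad \beta=-\frac{b}{(a+1)^2},\qquad k=\frac{a-1}{a+1}.
\]
With $v=\dot x$, the system becomes
\begin{equation}\label{N}
\dot x=v,\quad \dot v=-f(x)v-g(x),\qquad
f=\mu(x^2-\beta),\quad
g=\begin{cases}x-1,&x>0,\\ x-k,&x<0.\end{cases}
\end{equation}
We also allow $k=1$, for which the system is polynomial. From now on
\[
F=\int_0^xf,\qquad G=\int_1^xg,\qquad y=v+F,\qquad \mathcal E=\sqrt{v^2+2G},\qquad \lambda=f/g .
\]
Then $\dot y=-g$ and $(\mathcal E^2)^{\displaystyle\cdot}=-2fv^2$. Orbits meet $x=0$ transversally except at the origin. Both fields have $\dot v>0$ there, so the orbit through the origin is that of the right-hand field.

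\begin{lm}\label{bdd}
All orbits are positively bounded. The equilibrium $(1,0)$ is a sink for $\beta<1$ and a source for $\beta>1$.
\end{lm}

\begin{proof}
The linearization has determinant $1$ and trace $\mu(\beta-1)$. Let $\chi'(x)=1/(1+x^4)$ and $W=\frac12(y-\chi)^2+G$. Then
\[
\dot W=-g(F-\chi)-\chi'(y-\chi)(y-F)\le-g(F-\chi)+\tfrac14\chi'(F-\chi)^2 .
\]
The last expression is negative for large $|x|$. The middle one is negative for bounded $x$ and large $|y|$. Since $W$ is proper, the claim follows.
\end{proof}

For $\beta\ge1$ no orbit tends to the equilibrium without turning around it. So the return map $\Pi$ of the half-line $\{x<1,\ v=0\}$ is defined everywhere. We use the coordinate $u=G(x)$ on this half-line. Since $\dot x$ is continuous across $x=0$, the usual variational formulas hold:
\begin{equation}\label{var}
\Pi'(u)=e^{-\int_0^Tf\dd t},\qquad
\partial_\varepsilon\Pi=-\int_0^T(\partial_\varepsilon f)\,v^2e^{-\int_t^Tf}\dd t .
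\end{equation}
Here $T$ is the return time and $\varepsilon$ is any parameter in $f$. The formulas extend continuously to the orbit through the origin, because the time that nearby orbits spend in $x<0$ tends to zero. In particular $\partial_\beta\Pi>0$, and a closed orbit is hyperbolic and stable exactly when
\[
D:=\oint f\dd t>0 .
\]
If $\beta>1$, then $\Pi(u)>u$ for small $u$, and Lemma \ref{bdd} gives a fixed point. Hence:
\begin{equation}\label{U}
\text{if $\beta>1$ and every closed orbit has $D>0$, there is exactly one closed orbit.}
\end{equation}

A closed orbit consists of an upper arc $v=p(x)$ and a lower arc $v=-q(x)$ over an interval $[c,X]$ with $c<1<X$. With $w=p+q$,
\begin{equation}\label{pq}
p'=-f-\frac gp,\qquad q'=f-\frac gq,\qquad w'=-g\Big(\frac1p+\frac1q\Big).
\end{equation}

\begin{lm}\label{none}
There is no closed orbit if $\beta\le1$, and none in $x\ge0$ if $\beta\ge4/3$.
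\end{lm}

\begin{proof}
Let $x_-(u)<1<x_+(u)$ solve $G=u$, and put $\phi_\pm=F(x_\pm)$. Write the right and left parts of an arc of a closed orbit as $y_\pm(u)$. On either arc $y_+(0)=y_-(0)$, $v_+v_->0$, and
\[
(y_--y_+)'=\frac{(y_--y_+)+(\phi_+-\phi_-)}{v_+v_-}.
\]
Let $u_*=\min\{G(c),G(X)\}$ and suppose that $\phi_+>\phi_-$ on $(0,u_*)$. Then $y_--y_+$ is positive and increasing on both arcs. If $u_*=G(X)$, however, the lower arc has $y_+=\phi_+\ge\phi_-\ge y_-$ at $u_*$. If $u_*=G(c)$, the upper arc has $y_-=\phi_-\le\phi_+\le y_+$ there. Both cases are impossible, and $\phi_+<\phi_-$ on $(0,u_*)$ is excluded in the same way.

For $u=z^2/2\le1/2$ we have $\phi_+-\phi_-=2\mu z(1-\beta+z^2/3)$. This is positive if $\beta\le1$, and negative if $\beta\ge4/3$ and $z<1$. For $u>1/2$ and $\beta\le1$ we have $x_+>2$ and $x_-<0$, so $\phi_+>2\mu/3\ge\phi_-$.
\end{proof}

\begin{lm}\label{small}
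Let $\beta>1$. Every closed orbit in $x\ge0$ has $D>0$. If $k=1$, every closed orbit has $D>0$.
\end{lm}

\begin{proof}
Along such an orbit $\lambda=\mu\big(x+1-\frac{\beta-1}{x-1}\big)$, which increases on each side of $x=1$. On each side use $w\in(0,w_1)$ as the variable, where $w_1=w(1)$, and mark the two sides by $\pm$. Then $h=\lambda_+-\lambda_-$ is strictly decreasing in $w$, and $D=\int_0^{w_1}h\dd w$. By \eqref{pq}, $\vartheta=\log(p/q)$ satisfies
\[
\frac{\mathrm d\vartheta}{\mathrm dw}=\lambda-\frac{2\sinh\vartheta}{w}.
\]
So $\Theta=\vartheta_+-\vartheta_-$ solves $\Theta'+\alpha(w)\Theta=h$ with $\alpha>0$, and it vanishes at $0$ and at $w_1$.

Fix $w_0\in(0,w_1)$. If $h(w_0)\ge0$, then $h>0$ on $(0,w_0)$, and $\Theta(0)=0$ gives $\Theta(w_0)>0$. Otherwise $h<0$ on $(w_0,w_1)$, and $\Theta(w_1)=0$ gives the same conclusion. Therefore $D=\int_0^{w_1}\alpha\Theta\dd w>0$.
\end{proof}

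\begin{pro}\label{graz}
There is an analytic function $\beta_G(\mu)\in(1,4/3)$, with $\mu\beta_G(\mu)$ strictly increasing, such that $x\ge0$ contains a closed orbit exactly when $1<\beta\le\beta_G$. This orbit is unique, hyperbolic and stable. It shrinks to the equilibrium as $\beta\downarrow1$ and is grazing exactly when $\beta=\beta_G$.
\end{pro}

\begin{proof}
Orbits in $x\ge0$ do not depend on $k$, so take $k=1$. By \eqref{U} and Lemma \ref{small} there is one closed orbit for each $\beta>1$. Its left end $c$ is analytic in $(\beta,\mu)$, and $\partial_\beta c<0$ by \eqref{var}. Lemma \ref{none} shows that $c\to1$ as $\beta\downarrow1$ and that $c<0$ at $\beta=4/3$. Define $\beta_G$ by $c=0$.

Now write $f=\mu x^2-\gamma$ and regard $\mu$ and $\gamma$ as independent. By \eqref{var}, $\partial_\mu\Pi<0<\partial_\gamma\Pi$. Hence $\gamma=\mu\beta_G$ increases with $\mu$.
\end{proof}

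\section{Limit cycles and global bifurcations of system \eqref{SD}}

We first confine $\beta$ and the amplitude.

\begin{lm}\label{dulac}
If $\beta\ge7/4$, every closed orbit has $D>0$.
\end{lm}

\begin{proof}
The orbit is crossing, by Lemma \ref{none}. Put $\gamma=\beta-\frac{125}{96}>0$ and $\Psi=(y+\mu\gamma)v+2G-1$. Where $g=x-\kappa$, with $\kappa=1$ or $\kappa=k$, differentiation gives
\[
\dot\Psi+f\Psi=\mu R_\kappa(x),\qquad
R_\kappa=\tfrac23x^4-\tfrac53\kappa x^3+\kappa\beta x-\gamma(x-\kappa).
\]
We have
\[
R_1=\tfrac23\big(x^2-\tfrac54x-\tfrac{25}{32}\big)^2+\beta-\tfrac{875}{512}\ge\tfrac{21}{512}.
\]
For $x<0$ it follows that $R_k=kR_1+(1-k)(\frac23x^4-\gamma x)>0$. So $\Psi$ cannot pass from positive values to zero. It is positive where the upper arc meets $x=0$, and hence on the whole orbit. Therefore
\begin{equation}\label{Dq}
D/\mu=\oint R_\kappa/\Psi\dd t>0.\qedhere
\end{equation}
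\end{proof}

\begin{lm}\label{amp}
There is an absolute constant $X_0$ such that every closed orbit with $\beta\le2$ satisfies $X\le X_0$ and $\mathcal E\le X_0+8\mu$.
\end{lm}

\begin{proof}
Suppose $X>4$. The energy balance reads $\int_c^Xfw\dd x=0$. The function $w$ is largest at $x=1$ and decreases on $[1,X]$. Since $\int_{f<0}|f|<4\mu$ and $\int_2^4f>14\mu$, we get $w(1)>3w(4)$.

On each arc $|\mathrm d\mathcal E/\mathrm dx|\le|f|$, so $w(1)\le w(4)+6+C\mu$ with $C$ absolute. Thus $p(4)\le3+C\mu$. On the upper arc over $[4,X]$ both $y$ and $\mathcal E$ decrease, so
\[
p(4)\ge F(X)-F(4),\qquad p(4)^2\ge(X-1)^2-9 .
\]
The first inequality bounds $X$ when $\mu\ge1$, and the second when $\mu\le1$. Finally, $\mathcal E$ grows only where $f<0$, and by at most $4\mu$ on each arc.
\end{proof}

\subsection*{Weak damping}

Label an orbit with left end $c\le0$ by $r=\sqrt{2G(c)-1}$. For $\mu=0$ this is its speed on $x=0$. By Lemma \ref{amp} we may fix $r_0$ such that all crossing closed orbits with $\beta\le2$ and $\mu\le1$ have $r<r_0$. To obtain statements that are uniform as $(k,r)\to(0,0)$, write
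\[
k=\rho\cos\theta,\qquad r=\rho\sin\theta,
\]
and let $K$ be the compact set of pairs $(\rho,\theta)$ with $\rho\ge0$, $0\le\theta\le\pi/2$, $k\le1$ and $r\le r_0$.

For $\mu=0$ the orbit with label $r$ is an oval made of two circular arcs. Denote its period by $T$ and its interior by $\Omega$, and put
\[
A=\iint_\Omega\mathrm dx\dd v,\qquad I=\iint_\Omega x^2\dd x\dd v,\qquad d(r,k,\beta)=\oint(x^2-\beta)\dd t .
\]
Then $A_r=rT$ and $I_r-\beta A_r=rd$.

\begin{lm}\label{ana}
For small $\mu>0$, the orbit with label $r$ is closed for exactly one value $\beta=B$. The function $B$ and the value $\mathcal D$ of $D/\mu$ on this orbit extend analytically to $K\times[0,\mu_0]$ for some $\mu_0>0$. For $k,r>0$, the derivative $\partial_rB$ has the sign of $\mathcal D$. At $\mu=0$ these functions are
\begin{equation}\label{B0}
B_0=I/A,\qquad \mathcal D_0=d(r,k,B_0),\qquad\text{and}\qquad \partial_rB_0=r\mathcal D_0/A .
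\end{equation}
\end{lm}

\begin{proof}
In $x\le0$ put $x=k-\rho U$. Then
\[
\ddot U+f(k-\rho U)\dot U+U=0,\qquad U(0)=1,\quad\dot U(0)=0 .
\]
For small $\mu$ and $|t|\le2$ we can write $U=\cos\tau$, where $\tau=t+O(\mu)$ is analytic in all variables. Indeed, $(1-U)/t^2$ is analytic and positive. The orbit meets $x=0$ when $\tau=\pm\theta$. So the two meeting times and velocities are analytic on $K$, including its edges.

Continue from these two points with the right-hand field, forwards and backwards respectively, to the half-line $\{x>1,\ v=0\}$. It is reached transversally. The two values of $G$ there differ by $\mu\int(\beta-x^2)v^2\dd t$. This integral is analytic, and it equals $\beta A-I$ at $\mu=0$. Since $A\ge\pi$, the implicit function theorem gives $B$, and then $\mathcal D$ is analytic too. Uniqueness of $B$ and the sign of $\partial_rB$ follow from \eqref{var}.
\end{proof}

\begin{lm}\label{mel}
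There is $k_*\in(1/7,1)$ such that $\mathcal D_0$, as a function of $r\in[0,r_0]$, has two simple zeros if $0<k<k_*$ and is positive if $k>k_*$. For $k=k_*$ it has one zero, at which $\partial_r\mathcal D_0=0$, $\partial_r^2\mathcal D_0>0$ and $\partial_k\mathcal D_0>0$. On the edge $\rho=0$ we have $\mathcal D_0=(\pi-5\theta)/2$. On the edge $\theta=\pi/2$ there is one zero, and it is simple.
\end{lm}

\begin{proof}
Put $\omega=\pi-\arctan r$. The two arcs of the oval are $x=1+\sqrt{1+r^2}\cos t$ with $|t|\le\omega$, and $x=k-\rho\cos t$ with $|t|\le\theta$. Hence $T=2(\omega+\theta)\in[2\pi,3\pi]$, and
\begin{align}
d&=(3+r^2-2\beta)\omega+(3k^2+r^2-2\beta)\theta+3(1-k)r,\label{d0}\\
\tfrac12d_r&=r(\omega+\theta)+1+\frac{\beta-1}{1+r^2}-\frac{k(\beta+r^2)}{k^2+r^2},\label{d1}\\
\tfrac12d_{rr}&=\omega+\theta-\frac r{1+r^2}-\frac{2(\beta-1)r}{(1+r^2)^2}+\frac{kr}{\rho^2}+\frac{2kr(\beta-k^2)}{\rho^4}.\nonumber
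\end{align}
For $1\le\beta\le2$ the last line is at least $\pi-\frac12-1>0$. Thus \emph{$d$ is strictly convex in $r$}. It is also strictly decreasing in $\beta$.

Letting $\mu\to0$ in Lemma \ref{none} gives $B_0\ge1$. Letting $\mu\to0$ in \eqref{Dq}, where $\Psi$ is bounded and $R_1\ge21/512$, gives $\mathcal D_0>0$ wherever $B_0>7/4$. This includes $r=r_0$, where $B_0\ge2$. So $1\le B_0\le7/4$ at every zero of $\mathcal D_0$. At $r=0$ we have $B_0=5/4$, and \eqref{d0} gives $\mathcal D_0=(\pi-5\theta)/2$.

\emph{Step 1: the zeros for fixed $k$.}
At a zero, \eqref{B0} gives $\partial_r\mathcal D_0=d_r$. If also $d_r=0$, then $\partial_r^2\mathcal D_0=d_{rr}>0$.

We claim that a zero $r_1$ with $d_r\ge0$ is the last zero. Otherwise let $r_2$ be the next one, and put $\beta_i=B_0(r_i)$. Then $\mathcal D_0>0$ on $(r_1,r_2)$, so $\beta_2>\beta_1$ and $d_r(r_2,k,\beta_2)\le0$. Convexity gives $d(r_1,k,\beta_2)>0$. But $d(r_1,k,\beta_2)<d(r_1,k,\beta_1)=0$, a contradiction.

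For $k>0$ the function $\mathcal D_0$ is positive at both ends of $[0,r_0]$. So it has no zero, one double zero, or two simple zeros. For $k=0$ it starts negative, and $d_r>0$ by \eqref{d1}, so it has one simple zero.

\emph{Step 2: $\partial_k\mathcal D_0>0$ at a double zero.}
Put $\beta=B_0$. From \eqref{d1} and $d_r=0$ we get $1+\pi r\le(\beta+r^2)/(2r)$. Hence $2r+5r^2<\beta\le7/4$, which gives $r<1/2$ and then $\beta>9r^2$.

Let $s=-x$ on the left arc. Differentiating at fixed $r$ and $\beta$, we find
\[
N:=I_k-\beta A_k=\int_{-\theta}^{\theta}(\beta-s^2)s\dd t>0,\qquad
\partial_k\mathcal D_0=\frac{N_r}{r}-\frac{TN}{A}.
\]
With $t=\theta\sigma$ and $|\sigma|<1$,
\[
s=\frac{2r}{\cot\frac{(1+\sigma)\theta}2+\cot\frac{(1-\sigma)\theta}2}\le r .
\]
Since $\theta$ increases with $r$, we have $rs_r\ge s$ at fixed $\sigma$. Using $\beta>9s^2$, we obtain
\[
rN_r\ge\int_{-\theta}^\theta(\beta-3s^2)s\dd t\ge\tfrac34N .
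\]
As $T/A\le3$ and $r<1/2$, it follows that $\partial_k\mathcal D_0>0$.

\emph{Step 3: the threshold.}
By Steps 1 and 2, the continuous function $k\mapsto\min_r\mathcal D_0$ passes from negative to positive at each of its zeros. So it has at most one zero. It is positive at $k=1$, where $\Omega$ is a disc and $\mathcal D_0=\pi(1+r^2)/2$. It remains to show that it is negative at $k=1/7$.

Suppose not. Then $B_0\ge5/4$ for all $r$, by \eqref{B0}, and so $d(r,\frac17,\frac54)\ge\mathcal D_0\ge0$. At $r=1/4$, however, $\omega<3$ and $\theta=\arctan\frac74>1$. Thus \eqref{d0} gives
\[
d\big(\tfrac14,\tfrac17,\tfrac54\big)<\tfrac{27}{16}+\tfrac9{14}-\big(\tfrac52-\tfrac3{49}-\tfrac1{16}\big)<0 .\qedhere
\]
\end{proof}

\begin{pro}\label{weak}
For a smaller $\mu_0>0$ there is an analytic function $k_0:[0,\mu_0]\to(1/7,1)$, with $k_0(0)=k_*$, such that the following hold for $0<\mu\le\mu_0$.
\begin{description}
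\item[(a)] If $0<k<k_0$, then $B$ has exactly two critical points in $(0,r_0]$: a nondegenerate maximum with value $\beta_2$, followed by a nondegenerate minimum with value $\beta_1$. They merge as $k\uparrow k_0$. For small $k$ we have $\beta_1<\beta_G$.
\item[(b)] If $k\ge k_0$, then $B$ is strictly increasing in $r$. If $k>k_0$, every closed orbit has $D>0$.
\end{description}
\end{pro}

\begin{proof}
By Lemma \ref{mel}, the zero set of $\mathcal D_0$ in $K$ is a regular arc. It joins the edges $\rho=0$ and $\theta=\pi/2$ and is transversal to both. Along it, $k$ rises from $0$ to a nondegenerate maximum $k_*$ and returns to $0$, with no other critical point. This includes the end $(\rho,\theta)=(0,\pi/5)$, where $\mathrm dk/\mathrm d\rho=\cos(\pi/5)>0$.

Since $K$ is compact and $\mathcal D\to\mathcal D_0$ in $C^2(K)$, the same description holds for small $\mu$. Call the maximum $k_0(\mu)$. The claims about critical points follow from Lemma \ref{ana}. Closed orbits in $x\ge0$ have $D>0$ by Lemma \ref{small}, and those with $r>r_0$ have $D>0$ by Lemma \ref{dulac}.

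Finally, $B=\beta_G$ at $r=0$. For $k=\mu=0$, \eqref{B0} gives $B_0(r)<B_0(0)$ at some small $r>0$. This inequality persists for small $k$ and $\mu$, and it implies $\beta_1<\beta_G$.
\end{proof}

\subsection*{Strong damping}

\begin{pro}\label{large}
There is $\mu_1$ such that every closed orbit has $D>0$ when $\mu\ge\mu_1$ and $1/7\le k\le1$.
\end{pro}

\begin{proof}
Suppose there are closed orbits with $D\le0$ along a sequence $\mu\to\infty$. By Lemmas \ref{none}, \ref{small}, \ref{dulac} and \ref{amp}, they are crossing, $1<\beta<7/4$, and $X\le X_0$. Put $m=\sqrt\beta$ and $x_0=\max\{c,-m\}$. Negative contributions to $D$ come only from $x_0\le x\le m$. All constants below are uniform along the sequence.

\emph{Step 1: the upper arc.}
On $[x_0,1]$ we have $(p^2)'\ge2|g|$. Hence $p^2\ge2k(x-x_0)$ on $[x_0,0]$ and $p^2\ge x$ on $[0,1]$, and the arc spends time $O(1)$ there.

The maximum $Y$ of $y$ on the orbit is attained at $x=1$, and $Y>p(0)>0$. On $[1,m]$ we have $F\le-2\mu/3$. So $p\ge\mu/3$ there, and $y$ drops by $O(1/\mu)$. On $[m,X]$ we have $p^2\ge2G(X)-2G(x)$, so $y$ drops by $\int g/p\dd x\le X-1$. Thus the upper arc contributes at least $-O(\mu)$ to $D$, and
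\begin{equation}\label{FX}
F(X)\ge Y-O(1),\qquad X\ge\sqrt{3\beta}-o(1).
\end{equation}

\emph{Step 2: the lower arc over $[1,X]$.}
On $[m,X]$ we have $q'=g(\lambda-1/q)$, where $\lambda$ is increasing and $0\le\lambda\le\Lambda:=\mu(X_0+1)$. We claim that $\lambda q<1$ there. This holds at $X$, and at the largest point with $\lambda q=1$ we would have $(\lambda q)'>0$, which is impossible. So this part contributes at least
\begin{equation}\label{pos}
\int_m^X\lambda f\dd x\ge c_0\mu^2,\qquad c_0>0 .
\end{equation}
Also $-q'\ge g\Lambda$ wherever $q\le1/(2\Lambda)$. With \eqref{FX} this gives $q(m)\ge1/(2\Lambda)$ for large $\mu$. On $[1,m]$ we have $q'\le f$, so
\begin{equation}\label{qm}
q(x)\ge\frac1{2\Lambda}+F(x)-F(m).
\end{equation}
Hence the part over $[1,m]$ contributes at least $-O(\log\mu)$.

\emph{Step 3: the lower arc over $[x_0,1]$.}
The points where $q>1$ contribute at least $-O(\mu)$. Since $D\le0$, \eqref{pos} shows that $q\le1$ somewhere. Let $\xi$ be the smallest such point of $[x_0,1]$. From $(q^2)'\le2|g|$ we get $q=O(1)$ on $[\xi,1]$. Then \eqref{qm} at $x=1$ forces $\beta\to1$.

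We claim that the time spent over $[\xi,1]$ is $O(\mu)$. On the lower arc $y<F$ and $y(1)=F(1)-q(1)$. Since $\dot y=|g|$ for $x<1$, the time spent over $[x_0,1/2]$ is $O(\mu)$. On $(0,1)$, every critical point of $q$ has $q''=g\lambda'<0$, so $q$ has no local minimum there. Hence $q\ge\min\{q(1/2),q(1)\}$ on $[1/2,1]$. By \eqref{qm}, $1/q(1)=O(\mu)$. If $q(1/2)<q(1)$, then $q\le q(1/2)$ on $[0,1/2]$, and the time bound just proved gives $1/q(1/2)=O(\mu)$. This proves the claim.

Put $\nu=(1-x^2)/|g|$, which has uniformly bounded variation on $[x_0,1]$. We have $|f|=\mu(\beta-1)+\mu\nu|g|$ and $|g|/q=q'-f$. Also $\int_\xi^1\nu q'\dd x=O(1)$, by integration by parts. Therefore
\[
\int_\xi^1\frac{|f|}{q}\dd x=\mu^2\int_\xi^1\nu(1-x^2)\dd x+o(\mu^2).
\]

\emph{Step 4: the limit.}
Pass to a subsequence on which $\xi$, $X$ and $k$ converge, and use the same letters for the limits. Put $F_1=x^3/3-x$. We have $Y>0$ and $Y\ge F(\xi)-O(1)$, so \eqref{FX} gives $X\ge\sqrt3$ and $F_1(X)\ge F_1(\xi)$. Steps 1--3 give
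\[
\liminf\frac D{\mu^2}\ge\int_1^X(x+1)(x^2-1)\dd x-\int_\xi^1\nu(1-x^2)\dd x .
\]
The first integral over $[1,\sqrt3]$ equals $5/3$, and the second over $[0,1]$ equals $11/12$. So the right side is at least $3/4$ if $\xi\ge0$. If $-1\le\xi<0$, then
\[
\int_{\sqrt3}^X(x+1)(x^2-1)\dd x\ge\tfrac52F_1(X)\ge\tfrac52\int_\xi^0(1-x^2)\dd x ,
\]
and $\nu\le1/(|x|+\frac17)$ on $[\xi,0)$. The right side is then at least
\[
\frac34-\int_0^\infty\Big(\frac1{s+1/7}-\frac52\Big)_+\mathrm ds=\frac34+\frac9{14}-\log\frac{14}5>0 .
\]
This contradicts $D\le0$.
\end{proof}

\begin{pro}\label{near}
There is $k_1<1$ such that every closed orbit has $D>0$ when $k\ge k_1$, for all $\mu>0$.
\end{pro}

\begin{proof}
Otherwise there are closed orbits with $D\le0$ and $k\to1$. They are crossing and have $1<\beta<7/4$. By Propositions \ref{weak} and \ref{large}, eventually $\mu_0\le\mu\le\mu_1$. Their left ends $c<0$ are bounded, by Lemma \ref{amp}. Pass to a subsequence on which $(c,\beta,\mu)$ converges. Since $|g-(x-1)|\le1-k$, Gronwall's inequality gives a closed orbit of the system with $k=1$ that has $D\le0$. This contradicts Lemmas \ref{none} and \ref{small}.
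\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{bdd} gives boundedness and the source. If $\beta\le1$, the successive points of an orbit on $\{x<1,\ v=0\}$ form a bounded monotone sequence. There is no closed orbit by Lemma \ref{none}, so every orbit tends to the equilibrium. This proves (a).

Part (b) is Proposition \ref{graz}, with $\varphi_1=-\mu\beta_G(\mu)/\delta$ and $\mu=\delta(a+1)^2$. Part (c) follows from \eqref{U}, Lemma \ref{dulac} and Proposition \ref{near}, with $a_1=(1+k_1)/(1-k_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $k_1>\max k_0$. The case $k\ge k_1$ is covered by Theorem \ref{T2}. For $k\le k_1$ and small $\delta$ we have $\mu=4\delta/(1-k)^2\le\mu_0$, and $k-k_0(\mu)$ is strictly increasing in $k$. Its zero defines $a_0(\delta)$, and $a_0(\delta)>4/3$ because $k_0>1/7$.

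For $a<a_0(\delta)$ put $\varrho_i=-(a+1)^2\beta_i$, with $\beta_i$ from Proposition \ref{weak}. By that proposition and Lemmas \ref{none} and \ref{dulac}, we have $\beta_1>1$ and $\max\{\beta_G,\beta_1\}<\beta_2<7/4$. This gives the stated inequalities. The behaviour as $a\downarrow1$ and as $a\uparrow a_0(\delta)$ is in Proposition \ref{weak}(a).

For $\beta>2$ use Theorem \ref{T2}(c). For $\beta\le2$, order the closed orbits by their left ends. Along the orbits in $x\ge0$, the parameter $\beta$ increases from $1$ to $\beta_G$. Along the crossing orbits it equals $B(r)$, with $B(0)=\beta_G$ and $B(r_0)>2$. If $a\ge a_0(\delta)$, this graph is increasing. If $a<a_0(\delta)$, it rises to $\beta_2$, falls to $\beta_1$, and rises again.

The closed orbits for a given $\beta$ are the intersections of the graph with a horizontal line. Since $\partial_\beta\Pi>0$, an orbit moves outwards when $\beta$ lies above the graph and inwards when $\beta$ lies below it. The numbers, positions and stabilities in (a)--(d) follow.
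\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The value $a=4/3$ corresponds to $k=1/7$. Since $a_0(0)>4/3$, part (a) follows from Theorem \ref{T3} with $\varrho_2<b<\min\{\varphi_1,\varrho_1\}$. Part (b) follows from Proposition \ref{large}, Lemma \ref{none} and \eqref{U}, because $\mu\ge\delta$.
\end{proof}

\section{Numerical examples and discussions}

The following values are taken from the simulations in \cite[Section 5]{CCTW}, all with $\delta=0.1$. They play no part in the proofs.

For $a=1.2$, $1.4$ and $4$ we have $\mu=0.484$, $0.576$ and $2.5$. The reported grazing values correspond to $\beta_G\approx1.225$, $1.215$ and $1.043$. They lie in $(1,4/3)$, and they are nearer to the limit $5/4$ for smaller $\mu$. Three limit cycles are reported at $a=1.4$. By Theorem \ref{T1}(b), only one remains at this value of $a$ once $\delta$ is large. Simulations with a single value of $\delta$ cannot show this change.

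\section{Conclusions}

The Hopf and grazing surfaces of \cite{CCTW} are correct for every $\delta$. Its lower bound $-3(a+1)^2$ for the double cycle values of $b$ improves to $-\frac74(a+1)^2$. The rest of its diagram is correct for small $\delta$, with $a_0=a_0(\delta)$, but no single $a_0$ serves for all $\delta$.

In \cite[Lemma 3.19]{CCTW}, the count is carried from small $\delta$ to all $\delta$ by changing $\delta$ and $\delta b$ alternately. This presupposes that a group of coexisting cycles survives any finite change of $\delta$. Theorem \ref{T1} shows that such a group can disappear as $\delta$ increases, so we have not used that procedure. We regard the bound of three limit cycles in the remaining part of \eqref{open} as open. A natural approach is to look for a version of the convexity in Lemma \ref{mel} that holds for all $\mu$.

\end{document}
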